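\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Type II smoothing by the maximum principle]
{Type II smoothing in mean curvature flow\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angenent, Daskalopoulos and Sesum proved that the singular \(O(4)\times O(4)\)
invariant hypersurfaces left by certain Vel\'azquez solutions can be evolved by a
smooth mean curvature flow whose mean curvature stays bounded back to the singular
time. Their proof uses barriers matched across three regions, weighted derivative
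estimates, and a blow-up argument.

We give a short proof based on two explicit barriers. One bounds the profile
function from below. The other is a negative power of the profile function itself,
multiplied by an elementary weight, and bounds the velocity.
\end{abstract}

\maketitle

\section{Introduction}

Under mean curvature flow a hypersurface \(M_t\subset\R^{n+1}\) moves according to
\begin{equation}
  \partial_t\vec F=\vec H. \tag{MCF}
\end{equation}
A closed solution can be continued for as long as its second fundamental form \(A\)
is bounded \cite{Hu}. Whether a bound on the mean curvature \(H\) is enough depends
on the dimension. For closed embedded surfaces in \(\R^3\) it is, by a theorem of Li
and Wang \cite{LW}. In \(\R^8\) it is not. Vel\'azquez \cite{V} found
\(O(4)\times O(4)\) invariant solutions with Type II singularities modeled on the
Simons cone, and Stolarski \cite{S} proved that some of them have bounded mean
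curvature up to the singular time. Compact examples were later given by Liu
\cite{Liu}.

Angenent, Daskalopoulos and Sesum \cite{ADS} showed that the flow can be restarted
from such a singularity, with \(H\) still bounded. Guided by a formal expansion of
Vel\'azquez, they trap the solution between nested sequences of upper and lower
barriers, each assembled from an inner, an intermediate and an outer piece. They then
prove weighted \(C^2\) estimates, and bound \(H\) by contradiction, using blow-ups
and Liouville theorems on the cone and on a smooth minimal hypersurface. This last
method comes from \cite{S}, and has recently been used for Lagrangian flows as well
\cite{SS}.

The purpose of this paper is to prove the main theorem of \cite{ADS} directly. We
need no upper barrier for the solution, no matching, no weighted derivative estimates
and no blow-up. Apart from textbook ODE and parabolic theory, the argument is
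self-contained.

\subsection{Outline}
A positive \emph{profile function} \(u(x,t)\) describes the hypersurfaces
\[
  M_t=\{(X,Y)\in\R^4\times\R^4 : |Y|=u(|X|,t)\}.
\]
We call a profile \emph{smooth} if it is a smooth function of \(X\), where
\(x=|X|\). In particular \(u_x=0\) at \(x=0\) for a smooth profile. With
\[
  \cM[u]=\frac{u_{xx}}{1+u_x^2}+\frac3x\,u_x-\frac3u
\]
one has \(H=\cM[u]/\sqrt{1+u_x^2}\), and the flow is
\begin{equation}\label{eq-pde}
  u_t=\cM[u].
\end{equation}
The initial profile \(u_0\) is continuous on \([0,\infty)\), smooth for \(x>0\), and
satisfies the standing assumptions of \cite{ADS}: for some \(k>3\) and
\(K_0,C_0>0\),
\begin{gather}
  u_0(x)=x+K_0x^{2k-2}+o(x^{2k-2})\qquad(x\searrow0),\label{eq-data1}\\
  0\le u_0'(x)\le C_0,\qquad |u_0''(x)|\le C_0\min\{1,x^{2k-4}\}\qquad(x>0).
  \label{eq-data2}
\end{gather}
We do not require \(k\) to be an integer.

The main observation is the following. Suppose that a solution lies above the cone
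\(u=x\), and that the scale invariant quantity \(uu_t\) is small. Then at each fixed
time the profile nearly solves the minimal surface ODE, and this gives a lower bound
for its slope. That bound makes \(u^{-m}\) a supersolution of the linearized flow,
for a given \(m\in(2,3)\). The maximum principle then improves the assumed bound on
\(u_t\), and a continuity argument finishes the proof.

Section~\ref{sec-formal} explains the exponents. The two barriers are constructed in
Section~\ref{sec-barriers}, and smooth approximating solutions in
Section~\ref{sec-existence}. In Section~\ref{sec-H} we bound their velocity and pass
to the limit.

Several ingredients come from earlier work. The length scale \(t^{k/3}\), and the
idea of approximating \(M_0\) by inserting a small minimal cap, are taken from
\cite{ADS}. Weights with decay rate \(m\in(2,3)\) appear in the blow-up argument
there, following \cite{S}. Invariant regions for the minimal surface ODE go back to
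Bombieri, De Giorgi and Giusti \cite{BDG}; see also \cite{Da}. Our slope bound
compares the profile with the level sets of \(|Y|^3-|X|^3\), much as De Philippis and
Paolini \cite{DP} use those of \(|Y|^4-|X|^4\). What is new, as far as we know, is
the pair of barriers in Propositions~\ref{prop-lower} and~\ref{prop-upper} and the
way they are combined.

\subsection{Main Theorem}
{\itshape Let \(u_0\) satisfy \eqref{eq-data1} and \eqref{eq-data2} with \(k>3\).
There are \(t_0>0\) and a smooth \(O(4)\times O(4)\) invariant mean curvature flow
\(M_t\), \(0<t\le t_0\), whose profile \(u>0\) solves \eqref{eq-pde}, satisfies
\(u_x(0,t)=0\), and converges uniformly to \(u_0\) as \(t\searrow0\). Its mean
curvature obeys
\[
  \sup_{[0,\infty)\times(0,t_0]}|H|<\infty .
\]
Moreover, given \(\gamma\in(0,\frac k3-1)\), one can arrange that
\begin{equation}\label{eq-extra}
  |H(x,t)|\le C(x^2+t)^\gamma,\qquad c\,t^{k/3}\le u(0,t)\le C\,t^{1+\gamma}
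\end{equation}
for some constants \(c,C>0\).\par}

\medskip
At \(x=0\) three principal curvatures have absolute value \(1/u(0,t)\). Hence
\eqref{eq-extra} gives \(\sqrt t\,\sup_{M_t}|A|\to\infty\) as \(t\searrow0\), so the
smoothing is of Type II. In the course of their proof, the authors of \cite{ADS} also
identify the exact limit of \(t^{-k/3}u(t^{k/3}z,t)\). That limit is not part of
their main theorem, and we do not determine it.

\section{Formal considerations}\label{sec-formal}

This section is motivation only, and is not used in the proof. Linearizing
\eqref{eq-pde} at the cone gives
\[
  f_t=\frac12f_{xx}+\frac3xf_x+\frac3{x^2}f .
\]
The powers \(x^{-2}\) and \(x^{-3}\) are stationary solutions, and \(x^{-m}\) is a
strict supersolution when \(2<m<3\). The solution with initial value \(x^{2k-2}\)
behaves like \(t^kx^{-2}\) for \(x^2\ll t\). A smooth minimal profile of height
\(\lambda\) differs from the cone by about \(\lambda^3x^{-2}\) for \(x\gg\lambda\).
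One therefore expects \(u(0,t)\sim t^{k/3}\), as in \cite[\S2]{ADS}.

The initial velocity is \(O(x^{2k-4})\). On the cone, a supersolution with this
initial size is \((x^2+Bt)^\beta x^{-m}\), where \(2\beta-m=2k-4\) and \(B\) is
large. It is infinite at \(x=0\), so we replace \(x^{-m}\) by \(u^{-m}\). Its size at
\(x=0\) then becomes \(t^{\beta-mk/3}\), and the exponent tends to \(\frac k3-1>0\)
as \(m\searrow2\).

\section{Barriers}\label{sec-barriers}

\subsection{Perturbations of the Alencar solution}
We use the smooth minimal profile \(W\) with \(W(0)=1\), studied in \cite{BDG,Al,V}.
The properties we need are classical, and are proved in the appendix.

\begin{lemma}\label{lem-W}
There is a smooth profile \(W\) on \([0,\infty)\) with \(\cM[W]=0\) and \(W(0)=1\),
whose derivatives of every positive order are bounded. For some constant \(\Gamma\)
and all \(z>0\),
\[
  \max\{1,z\}<W<1+z,\quad 0<W'<1,\quad 0<zW''\le\tfrac32,\quad
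  0<W-zW'\le\Gamma W^{-2}.
\]
\end{lemma}

For \(\lambda>0\) let \(W_\lambda(x)=\lambda W(x/\lambda)\). Then
\(\cM[W_\lambda]=0\), and
\begin{equation}\label{eq-Wl}
  \max\{\lambda,x\}\le W_\lambda\le\lambda+x,\qquad
  0\le xW_\lambda''\le\tfrac32,\qquad
  \partial_\lambda W_\lambda\le\Gamma\lambda^2W_\lambda^{-2}.
\end{equation}
The function \(p\mapsto(1+p^2)^{-1}\) is \(1\)-Lipschitz. Subtracting
\(\cM[W_\lambda]=0\) from \(\cM[W_\lambda+g]\) and using the bound on
\(xW_\lambda''\), we find, wherever \(x>0\) and \(W_\lambda+g>0\),
\begin{equation}\label{eq-perturb}
  \cM[W_\lambda+g]=\frac{g_{xx}}{1+(W_\lambda'+g_x)^2}+\frac{\mu}{x}\,g_x
  +\frac{3g}{W_\lambda(W_\lambda+g)}
\end{equation}
for some \(\mu=\mu(x)\in[\frac32,\frac92]\).

\subsection{A lower barrier for the profile}

\begin{proposition}\label{prop-lower}
If \(0<b\le b_0:=\min\{2^{1-k},3/(k\Gamma)\}\), then
\[
  u^-(x,t)=W_{bt^{k/3}}(x)+b^2(x^2+t)^{k-1}
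\]
satisfies \(u^-_t<\cM[u^-]\) on \([0,1]\times(0,1]\). It extends continuously to
\(t=0\), with \(u^-(x,0)=x+b^2x^{2k-2}\).
\end{proposition}

\begin{proof}
Write \(\lambda=bt^{k/3}\) and \(g=b^2(x^2+t)^{k-1}\). For \(x,t\le1\),
\[
  g\le2^{k-1}b^2\max\{x,t^{k/3}\}\le\max\{x,\lambda\}\le W_\lambda .
\]
Since \(g_{xx}\ge0\) and \(g_x/x=2g_t\ge0\), formula \eqref{eq-perturb} gives
\[
  \cM[u^-]\ge g_t+\frac{3g}{2W_\lambda^2}.
\]
By continuity this also holds at \(x=0\). On the other hand, by \eqref{eq-Wl},
\[
  u^-_t\le g_t+\frac{\Gamma\lambda^2\lambda'}{W_\lambda^2}
  =g_t+\frac{k\Gamma b^3t^{k-1}}{3W_\lambda^2}\le g_t+\frac{g}{W_\lambda^2}.
\]
This proves the inequality. The last assertion follows from
\(0\le W_\lambda-x\le\lambda\).
\end{proof}

\subsection{The slope of an almost minimal profile}
For any positive profile, the quantities
\[
  p=u_x,\qquad q=\frac xu
\]
satisfy
\begin{equation}\label{eq-pq}
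  xp_x=(1+p^2)\bigl(3q-3p+q\,u\cM[u]\bigr),\qquad xq_x=q(1-pq).
\end{equation}
We will twice use the identity
\begin{equation}\label{eq-poly}
  3(1+y^4)(1-y)-2y+2y^4=(1-y)^3(3+4y+3y^2).
\end{equation}

\begin{lemma}\label{lem-slope}
Let \(0<\theta<1\) and \(\delta=(1-\theta)^3\). If \(u\) is a smooth positive profile
on \([0,\rho]\) with \(u\ge x\) and \(|u\cM[u]|\le\delta\), then
\[
  \theta^2q^2\le p\le1+\delta\qquad\text{on }[0,\rho].
\]
\end{lemma}

\begin{proof}
We have \(q\le1\) and \(p(0)=0\). At a point where \(p=1+\delta\), the first equation
in \eqref{eq-pq} gives \(xp_x\le-2\delta(1+p^2)<0\). So \(p\) never reaches this
value.

At \(x=0\) we have \(4uu_{xx}=3+u\cM[u]>0\). Thus \(p>\theta^2q^2\) for small
\(x>0\). Suppose that equality holds at some first \(x>0\), and put
\(y=\theta q\in(0,\theta]\) there. Then \(p=y^2\), and \eqref{eq-pq},
\eqref{eq-poly} give
\begin{align*}
  \frac xq\,(p-\theta^2q^2)_x
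  &\ge(1+y^4)(3-3\theta y-\delta)-2\theta y+2y^4\\
  &\ge(1-y)^3(3+4y+3y^2)-2\delta\;\ge\;\delta>0 .
\end{align*}
This is impossible at a first zero of \(p-\theta^2q^2\).
\end{proof}

\subsection{An upper barrier for the velocity}
Given a solution \(u\) of \eqref{eq-pde}, set \(a=(1+u_x^2)^{-1}\) and
\[
  \cL w=w_t-(aw_x)_x-\frac3x\,w_x-\frac3{u^2}\,w .
\]
Differentiating \eqref{eq-pde} in \(t\) and in \(x\) gives
\begin{equation}\label{eq-lin}
  \cL u_t=0,\qquad \Bigl(\cL+\frac3{x^2}\Bigr)u_x=0 .
\end{equation}

\begin{proposition}\label{prop-upper}
For each \(m\in(2,3)\) there is a \(\delta\in(0,1)\) with the following property. Let
\(u\) be a smooth positive solution of \eqref{eq-pde} on \([0,\rho]\times[0,T]\) with
\(u\ge x\) and \(|uu_t|\le\delta\). Then \(0\le u_x\le2\), and for \(\beta\ge2\) and
\(B=4\beta+16\) the function
\[
  \phi=(x^2+Bt)^\beta\,u^{-m}
\]
satisfies \(\cL\phi\ge0\).
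\end{proposition}

\begin{proof}
We take \(\delta=(1-\theta)^3\), with \(\theta<1\) to be chosen close to \(1\).
Lemma~\ref{lem-slope} applies at each time, so \(0\le p\le1+\delta\le2\). By
continuity it suffices to prove \(\cL\phi\ge0\) for \(x>0\).

We first show that \(\cL(u^{-m})\ge0\). For a function \(F(u)\), equation
\eqref{eq-pde} and \(a_x=-2a^2pp_x\) give
\[
  \cL F(u)=\Bigl(2a^2p^2p_x-\frac3u\Bigr)F'(u)-ap^2F''(u)-\frac3{u^2}F(u).
\]
Taking \(F(u)=u^{-m}\) we get
\[
  (1+p^2)\,u^{m+2}\cL(u^{-m})=3(m-1)(1+p^2)-m(m+1)p^2-2mp^2\cdot aup_x .
\]
Write \(p=y^2\) with \(0\le y\le\sqrt{1+\delta}\). Lemma~\ref{lem-slope} says that
\(p/q\ge\theta y\), so by \eqref{eq-pq}
\[
  aup_x=3-\frac{3p}q+uu_t\le3-3\theta y+\delta .
\]
Therefore \((1+p^2)\,u^{m+2}\cL(u^{-m})\ge P_\theta(y)\), where
\[
  P_\theta(y)=3(m-1)-\bigl[(m+1)(m+3)+2m\delta\bigr]y^4+6m\theta y^5 .
\]
In the limiting case \(\theta=1\), \(\delta=0\), this polynomial is
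\[
  P_1(y)=\frac{3m}2\bigl(1-5y^4+4y^5\bigr)
  +(m-2)\Bigl[\frac32-\Bigl(m-\frac32\Bigr)y^4\Bigr].
\]
The first term is nonnegative by the inequality of arithmetic and geometric means.
For \(0\le y\le1\) the second is at least \((m-2)(3-m)>0\). By continuity we can fix
\(\theta<1\), depending only on \(m\), so that \(P_\theta>0\) on
\([0,\sqrt{1+\delta}]\). Then \(\cL(u^{-m})\ge0\).

Next let \(R=x^2+Bt\) and \(G=R^\beta\). By the product rule,
\[
  \cL\phi=G\,\cL(u^{-m})-2aG_x\,(u^{-m})_x
  +u^{-m}\Bigl\{G_t-aG_{xx}-(xa_x+3)\frac{G_x}x\Bigr\}.
\]
The first two terms are nonnegative, the second because \(G_x\ge0\) and \(p\ge0\).
From \eqref{eq-pq} we have \(xap_x\ge-3p\), and hence \(xa_x\le6ap^2\le6\). Also
\(a\le1\), and
\[
  G_t=B\beta R^{\beta-1},\qquad \frac{G_x}x=2\beta R^{\beta-1},\qquad
  0\le G_{xx}\le(4\beta-2)\beta R^{\beta-1}.
\]
So the expression in braces is at least
\(\beta R^{\beta-1}\{B-(4\beta-2)-18\}=0\).
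\end{proof}

\section{Existence of approximating solutions}\label{sec-existence}

\subsection{Short time existence and the maximum principle}
In terms of \(U(X,t)=u(|X|,t)\), equation \eqref{eq-pde} reads
\begin{equation}\label{eq-U}
  U_t=\Bigl(\delta_{ij}-\frac{U_iU_j}{1+|DU|^2}\Bigr)U_{ij}-\frac3U,
  \qquad X\in\R^4 .
\end{equation}
This has no singularity at \(X=0\), and \(\cL\) is its linearization, restricted to
radial functions. We use three standard facts; see \cite[Ch.~IV--VI]{LSU} and
\cite[Ch.~2]{Fr}.

\begin{enumerate}
\item[(P1)] Let \(U_0\) be smooth, with \(\inf U_0>0\) and with bounded derivatives
of every positive order. Then \eqref{eq-U} has a unique maximal solution on
\(\R^4\times[0,T_*)\) with initial value \(U_0\) such that \(1/U\) and all
derivatives of \(U\) of positive order are bounded on \(\R^4\times[0,T]\) for each
\(T<T_*\). It is radial if \(U_0\) is. If \(T_*<\infty\), then
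\(\sup_X(1/U+|DU|)\) is unbounded as \(t\nearrow T_*\).

\item[(P2)] For a smooth positive solution of \eqref{eq-U}, bounds for \(U\), \(1/U\)
and \(|DU|\) on a parabolic cylinder imply bounds for all derivatives of \(U\) away
from its parabolic boundary.

\item[(P3)] Let \(\Omega\subset\R^4\) be a ball or the exterior of a ball, and let
\(\mathcal P\) be a linear uniformly parabolic operator with bounded coefficients on
\(\Omega\times(0,T]\). If a bounded function \(w\), continuous up to the boundary,
satisfies \(\mathcal Pw\ge0\) classically and is nonnegative on the parabolic
boundary, then \(w\ge0\).
\end{enumerate}
No sign condition on the zeroth order coefficient is needed in (P3), and its
conclusion does not involve the size of the coefficients.

\subsection{The approximating initial data}
From now on, constants may depend on \(u_0\) and \(\gamma\), but never on the
approximation parameter \(\eps\).

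Let \(f(x)=u_0(x)-x\) for \(x>0\), and \(f(x)=0\) for \(x\le0\). By \eqref{eq-data1}
and \eqref{eq-data2}, \(f\in C^2(\R)\), and for \(x\ge0\)
\begin{equation}\label{eq-f}
  |f''|\le C\min\{1,x^{2k-4}\},\quad |f'|\le C\min\{1,x^{2k-3}\},\quad
  |f|\le C\min\{x,x^{2k-2}\}.
\end{equation}
Fix \(\rho_0\in(0,1]\) such that \(\frac12K_0x^{2k-2}\le f\le x\) on \([0,\rho_0]\).
Choose \(\zeta\in C_c^\infty(1,2)\) with \(\zeta\ge0\) and \(\int\zeta=1\), and
define
\[
  f_\eps(x)=\int f(x-\eps s)\,\zeta(s)\,ds,\qquad u_{0\eps}=W_\eps+f_\eps .
\]
The function \(f_\eps\) vanishes for \(x\le\eps\), and its derivatives of positive
order are bounded for each \(\eps\). It also satisfies \eqref{eq-f}, because the
right hand sides there are nondecreasing in \(x\).

\begin{lemma}\label{lem-data}
There are constants \(c_0,C_1,\Lambda>0\) such that for all small \(\eps>0\):
\begin{enumerate}
\item[(i)] \(|u_{0\eps}-u_0|\le C_1\eps\) and \(|u_{0\eps}'|\le C_1\);
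\item[(ii)] \(u_{0\eps}>x+c_0x^{2k-2}\) on \([0,\rho_0]\), and
\(u_{0\eps}\ge\rho_0\) on \([\rho_0,\infty)\);
\item[(iii)] \(u_{0\eps}\le3x\) on \([\eps,\rho_0]\);
\item[(iv)] \(\cM[u_{0\eps}]=0\) on \([0,\eps]\), and
\(|\cM[u_{0\eps}]|\le\Lambda\min\{1,x^{2k-4}\}\) everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (iii) follow from \(0<W_\eps-x\le\eps\), \(0\le W_\eps'<1\), the bound
on \(f'\), and \(f\le x\) on \([0,\rho_0]\).

For (ii), let \(c_0=2^{1-2k}K_0\). If \(4\eps\le x\le\rho_0\), then
\(f_\eps\ge\frac12K_0(x/2)^{2k-2}=c_0x^{2k-2}\) and \(W_\eps>x\). If \(x\le4\eps\),
then \(f_\eps\ge0\), and since \(W(z)-z\) is decreasing,
\[
  W_\eps-x\ge\eps\,(W(4)-4)>c_0(4\eps)^{2k-2}
\]
for small \(\eps\). If \(x\ge\rho_0\), then
\(u_{0\eps}\ge u_0(\rho_0)-C_1\eps\ge\rho_0\) for small \(\eps\), because \(u_0\) is
nondecreasing and \(u_0(\rho_0)>\rho_0\).

Finally, \(u_{0\eps}=W_\eps\) on \([0,\eps]\), while \eqref{eq-perturb} and (ii) give
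\[
  |\cM[u_{0\eps}]|\le|f_\eps''|+\frac{9|f_\eps'|}{2x}
  +\frac{3|f_\eps|}{x\min\{x,\rho_0\}} .
\]
Now (iv) follows from \eqref{eq-f}.
\end{proof}

We let \(u^\eps\) be the solution given by (P1) with initial profile \(u_{0\eps}\),
and \(T_\eps\) its maximal time of existence.

\section{Uniform bound on the mean curvature}\label{sec-H}

\subsection{Choice of constants}
Let \(\gamma\in(0,\frac k3-1)\) be given. Choose \(m\in(2,3)\) so close to \(2\) that
\begin{equation}\label{eq-beta}
  \beta:=k-2+\frac m2\qquad\text{satisfies}\qquad\beta-\frac{mk}3\ge\gamma .
\end{equation}
Note that \(\beta>2\) and \(2\beta-m=2k-4\). Let \(\delta\) and \(B\) be as in
Proposition~\ref{prop-upper}, and put
\[
  \rho=\min\{\rho_0,\ \delta/(6\Lambda)\}.
\]
Fix \(b\in(0,b_0]\) with \(b^2<c_0\), and let \(u^-\) be the barrier of
Proposition~\ref{prop-lower}.

\subsection{Improving a bound on the velocity}

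\begin{proposition}\label{prop-main}
There are \(t_0\in(0,1]\) and \(C_2,C_3>0\) such that the following holds for all
small \(\eps\). Suppose that \(0<T\le t_0\), that \(T<T_\eps\), and that \(u=u^\eps\)
satisfies
\begin{equation}\label{eq-assume}
  |u_t|\le2\Lambda\qquad\text{on }[0,\infty)\times[0,T].
\end{equation}
Then on the same set
\begin{equation}\label{eq-improved}
  |u_t|\le\tfrac32\Lambda,\qquad |u_x|\le C_2,\qquad
  u\ge\min\{bt^{k/3},\rho/2\},
\end{equation}
and on \(Q=[0,\rho]\times[0,T]\)
\begin{equation}\label{eq-decay}
  |u_t|\le C_3(x^2+t)^\gamma .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq-assume} we have \(|u-u_{0\eps}|\le2\Lambda t\). Since \(u_0\le2x\) on
\([0,\rho]\), Lemma~\ref{lem-data}(i),(ii) shows that for small \(\eps\) and \(t_0\)
\begin{equation}\label{eq-C0}
  u\le3\rho\quad\text{for }x\le\rho,\qquad u\ge\rho/2\quad\text{for }x\ge\rho .
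\end{equation}

\emph{Step 1: the lower bound.} By Lemma~\ref{lem-data}(ii), \(u>u^-\) on
\([0,\rho]\) at \(t=0\). Since \(u^-(\rho,t)\to\rho+b^2\rho^{2k-2}\) as
\(t\searrow0\), we may take \(t_0\) so small that
\[
  u(\rho,t)\ge\rho+c_0\rho^{2k-2}-2\Lambda t>u^-(\rho,t)\qquad(0\le t\le T).
\]
A first point of contact between \(u\) and \(u^-\) in \(Q\) would thus have \(t>0\)
and lie in the open ball \(|X|<\rho\). At that point
\(u_t\le u^-_t<\cM[u^-]\le\cM[u]=u_t\), which is absurd. So \(u>u^-\) on \(Q\). As
\(x\le1\) and \(2k/3>1\), it follows that
\begin{equation}\label{eq-below}
  u\ge\max\{x,bt^{k/3}\}\ge2^{-k/3}b\,(x^2+t)^{k/3}\qquad\text{on }Q .
\end{equation}
Together with \eqref{eq-C0}, this gives the last bound in \eqref{eq-improved}.

\emph{Step 2: the velocity near the origin.} On \(Q\) we now have \(u\ge x\) and
\(|uu_t|\le6\Lambda\rho\le\delta\). By Proposition~\ref{prop-upper},
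\(0\le u_x\le2\) and \(\cL\phi\ge0\) on \(Q\), where
\(\phi=(x^2+Bt)^\beta u^{-m}\).

Let \(N=2\cdot3^m\Lambda\rho^{4-2k}\). We check that \(|u_t|\le N\phi\) on the
parabolic boundary.
\begin{itemize}
\item At \(x=\rho\), \eqref{eq-C0} gives \(N\phi\ge2\Lambda\ge|u_t|\).
\item At \(t=0\) and \(x\le\eps\), we have \(u_t=0\).
\item At \(t=0\) and \(\eps\le x\le\rho\), Lemma~\ref{lem-data}(iii),(iv) gives
\(N\phi\ge2\Lambda x^{2k-4}\ge|u_t|\).
\end{itemize}
Since \(\cL u_t=0\), applying (P3) to \(N\phi\pm u_t\) on the ball \(|X|<\rho\)
yields
\[
  |u_t|\le N(x^2+Bt)^\beta u^{-m}\qquad\text{on }Q .
\]
Inserting \eqref{eq-below} and using \eqref{eq-beta} and \(x^2+t\le2\), we obtain
\eqref{eq-decay}. The constant \(C_3\) does not depend on \(\eps\), \(T\) or \(t_0\).

\emph{Step 3: the remaining region.} Choose \(r\in(0,\rho/2]\) with
\(C_3(2r^2)^\gamma\le\Lambda\), and decrease \(t_0\) so that \(t_0\le r^2/9\). By
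Step 2,
\[
  |u_t|\le\Lambda\quad\text{and}\quad|u_x|\le2\qquad\text{for }x\le r .
\]
For \(x\ge r\) we have \(u\ge r\), by \eqref{eq-C0} and \eqref{eq-below}. In that
region \(E=e^{3t/r^2}\) is therefore a supersolution for both \(\cL\) and
\(\cL+3x^{-2}\). At \(t=0\) we have \(|u_t|\le\Lambda\) and \(|u_x|\le C_1\). So
\eqref{eq-lin} and (P3), applied on \(|X|>r\), give
\[
  |u_t|\le\Lambda E,\qquad|u_x|\le\max\{2,C_1\}\,E\qquad\text{for }x\ge r .
\]
Since \(E\le e^{1/3}<\frac32\), this completes the proof of \eqref{eq-improved}.
\end{proof}

\subsection{Proof of the Main Theorem}
Fix a small \(\eps\). The function \(t\mapsto\sup_x|u^\eps_t(x,t)|\) is continuous on
\([0,T_\eps)\), because \(u^\eps_{tt}\) is bounded on compact time intervals. It is
at most \(\Lambda\) at \(t=0\). By Proposition~\ref{prop-main} there is no first time
\(T\le t_0\) at which it equals \(2\Lambda\). Hence \eqref{eq-improved} and
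\eqref{eq-decay} hold at all times \(t\le t_0\) at which \(u^\eps\) is defined.

If \(T_\eps\le t_0\), then \eqref{eq-improved} would bound \(1/u^\eps+|u^\eps_x|\) on
\([T_\eps/2,T_\eps)\), contrary to (P1). So \(T_\eps>t_0\), and
\[
  |u^\eps(x,t)-u_0(x)|\le C_1\eps+2\Lambda t\qquad(x\ge0,\ 0\le t\le t_0).
\]
By this estimate, \eqref{eq-improved} and (P2), the functions \(u^\eps(|X|,t)\)
converge in \(C^\infty_{\rm loc}(\R^4\times(0,t_0])\) along a sequence
\(\eps\searrow0\). The limit \(u\) is a smooth solution of \eqref{eq-pde}. It
inherits \eqref{eq-improved} and \eqref{eq-decay}, and it satisfies
\(|u-u_0|\le2\Lambda t\).

Thus \(u\) is positive for \(t>0\), has \(u_x(0,t)=0\), and converges uniformly to
\(u_0\). The hypersurfaces \(M_t\) form a smooth mean curvature flow, and
\[
  |H|=\frac{|u_t|}{\sqrt{1+u_x^2}}\le\tfrac32\Lambda
  \qquad\text{on }[0,\infty)\times(0,t_0].
\]
This bound and \eqref{eq-decay} give the first estimate in \eqref{eq-extra}. The
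bounds for \(u(0,t)\) follow from \eqref{eq-below} and from integrating
\eqref{eq-decay} at \(x=0\). \qed

\section{Appendix: the Alencar solution}

\begin{proof}[Proof of Lemma~\ref{lem-W}]
With a dot denoting \(d/d\log z\), the system \eqref{eq-pq} for a minimal profile is
\[
  \dot p=3(1+p^2)(q-p),\qquad\dot q=q(1-pq).
\]
The origin is a saddle with eigenvalues \(1\) and \(-3\), and its unstable manifold
is tangent to the line \(p=\frac34q\). Take the branch on which \(q>0\). Along it
\(\frac{d}{d\log z}\log(q/z)=-pq\) decays exponentially as \(\log z\to-\infty\). So
after a translation of \(\log z\) we have \(q/z\to1\) as \(z\searrow0\).

Put \(W=z/q\). Then \(W'=p\), \(\cM[W]=0\) and \(W(0)=1\). Both \(W'/z\) and \(W''\)
tend to \(\frac34\) as \(z\searrow0\). Hence \(W(|X|)\) is a \(C^2\) stationary
solution of \eqref{eq-U} near \(X=0\), and it is smooth by elliptic regularity.

The orbit starts in the region \(D=\{q^2<p<q\}\), whose two corners \((0,0)\) and
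\((1,1)\) are fixed points. On the two sides of \(D\), where \(0<q<1\), we have
\begin{align*}
  \dot q-\dot p&=q(1-q^2)>0&&\text{if }p=q,\\
  \dot p-2q\dot q&=q(1-q)^3(3+4q+3q^2)>0&&\text{if }p=q^2,
\end{align*}
the latter by \eqref{eq-poly}. So the orbit exists for all \(z\) and stays in \(D\).
Both \(p\) and \(q\) increase there, and therefore \((p,q)\to(1,1)\) as
\(z\to\infty\). From \(0<p<q<1\) we get \(0<W'<1\) and \(\max\{1,z\}<W<1+z\).
Furthermore
\[
  0<zW''=3(1+p^2)(q-p)\le6(q-q^2)\le\tfrac32 .
\]
Repeated differentiation of \(W''=3(1+W'^2)(1/W-W'/z)\) bounds the higher
derivatives for \(z\ge1\).

For the last estimate let \(\xi=3(1-q)-(1-p)\). In \(D\) one has
\(1-q\le1-p\le2(1-q)\), and thus \(1-q\le\xi\le2(1-q)\). Expanding the system at
\((1,1)\) gives \(\dot\xi=-3\xi+O(\xi^2)\). Since \(\xi\to0\), this first shows that
\(\xi=O(z^{-2})\). Then \(\frac{d}{d\log z}\log(z^3\xi)=O(z^{-2})\) is integrable at
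infinity, so \(\xi=O(z^{-3})\). Consequently
\[
  0<W^2(W-zW')=W^3(1-pq)\le3(1+z)^3(1-q)\le\Gamma
\]
for some constant \(\Gamma\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} H.~Alencar,
\emph{Minimal hypersurfaces of \(\R^{2m}\) invariant by \(SO(m)\times SO(m)\)},
Trans. Amer. Math. Soc. \textbf{337} (1993), 129--141.

\bibitem{ADS} S.~Angenent, P.~Daskalopoulos and N.~Sesum,
\emph{Type-II smoothing in mean curvature flow},
Anal. PDE \textbf{19} (2026), 857--908. Our references are to the August 2021
version, arXiv:2108.08725.

\bibitem{BDG} E.~Bombieri, E.~De Giorgi and E.~Giusti,
\emph{Minimal cones and the Bernstein problem},
Invent. Math. \textbf{7} (1969), 243--268.

\bibitem{Da} A.~Davini,
\emph{On calibrations for Lawson's cones},
Rend. Sem. Mat. Univ. Padova \textbf{111} (2004), 55--70.

\bibitem{DP} G.~De Philippis and E.~Paolini,
\emph{A short proof of the minimality of Simons cone},
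Rend. Sem. Mat. Univ. Padova \textbf{121} (2009), 233--241.

\bibitem{Fr} A.~Friedman,
\emph{Partial differential equations of parabolic type},
Prentice-Hall, 1964.

\bibitem{Hu} G.~Huisken,
\emph{Flow by mean curvature of convex surfaces into spheres},
J. Differential Geom. \textbf{20} (1984), 237--266.

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva,
\emph{Linear and quasilinear equations of parabolic type},
Transl. Math. Monogr. 23, Amer. Math. Soc., 1968.

\bibitem{LW} H.~Li and B.~Wang,
\emph{The extension problem of the mean curvature flow (I)},
Invent. Math. \textbf{218} (2019), 721--777.

\bibitem{Liu} Z.~Liu,
\emph{Blow up of compact mean curvature flow solutions with bounded mean curvature},
arXiv:2403.16515.

\bibitem{S} M.~Stolarski,
\emph{Existence of mean curvature flow singularities with bounded mean curvature},
Duke Math. J. \textbf{172} (2023), 1235--1292.

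\bibitem{SS} M.~Stolarski and W.-B.~Su,
\emph{Existence of Lagrangian mean curvature flow singularities with bounded mean
curvature}, arXiv:2611.06248.

\bibitem{V} J.~J.~L.~Vel\'azquez,
\emph{Curvature blow-up in perturbations of minimal cones evolving by mean curvature
flow}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{21} (1994), 595--628.

\end{thebibliography}

\end{document}
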